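\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{de}[lem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\eps{\varepsilon}

\begin{document}
\title[Substitution invariance of interval exchange words]{The Sturm condition and substitution invariance\\ of interval exchange words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the fixed points of primitive substitutions among the words coding a non-degenerate exchange of any number of intervals, with any permutation. For quadratic parameters, the criterion consists of linear inequalities on the conjugates of the translations and of the discontinuity points. In arbitrary degree, inequalities of the same form single out the fixed points among the substitutive words. For three intervals we also remove the assumption of non-degeneracy; the slope then need not be a Sturm number.
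\end{abstract}
\maketitle

\section{Introduction}

Sturm numbers appeared in the work of Crisp et al.~\cite{CMPS}, as the slopes of the homogeneous sturmian words that are fixed by a substitution. By a theorem of Allauzen~\cite{All}, they are

\smallskip
{\em the quadratic irrationals $\eps\in(0,1)$ whose conjugate $\eps'$ lies outside $(0,1)$.}
\smallskip

\noindent Yasutomi~\cite{Yas} then determined the admissible intercepts. Arnoux, Berth\'e, Mas\'akov\'a and Pelantov\'a~\cite{ABMP} turned to words coding an exchange of three intervals with permutation (321), or 3iet words. They proved that a non-degenerate 3iet word fixed by a primitive substitution has a Sturm number as its slope. Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a~\cite{BMP} completed this to a necessary and sufficient condition, and the substitutions involved are described in~\cite{AMP}.

These results rely on the fact that the exchange is induced by a rotation, which fails in general for four or more intervals. There, it is known that quadratic parameters lead to substitutive languages~\cite{BC,DP}. The algebraic consequences of self-induction are studied in~\cite{PLV}, and Jullian~\cite{Jul} decides whether a given positive automorphism comes from a self-induced exchange. We know of no criterion, beyond three intervals, for the coding of a given point to be a fixed point. The aim of this paper is to give one.

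Let $T$ exchange $k\geq2$ intervals $I_a$, $a\in\A$, by translations $t_a$. We place the domain $I$ so that the initial point is $0$, and call the coding $u$ of its forward orbit a \emph{$k$-iet word}. Let $D$ be the set of the $k-1$ points separating the intervals $I_a$, and $E$ the set of the $k-1$ points separating their images. We call $u$ \emph{substitution invariant} if it is fixed by a primitive substitution, and \emph{substitutive} if it is a letter-to-letter image of such a fixed point.

Normalize $|I|=1$, and let $K$ be the field generated by the endpoints of the $I_a$. We say that $u$ satisfies the \emph{Sturm condition} if $K$ is a number field with an involution $x\mapsto x'$ such that, for some sign $\delta=\pm1$,
\begin{equation}\label{e:sturm}
\delta t_a'>0\quad(a\in\A),\qquad \delta d'\leq 0\leq \delta e'\quad(d\in D,\ e\in E).
\end{equation}
In Section~\ref{s:dual} we attach to every non-degenerate substitutive $k$-iet word a \emph{dual}, which plays the role of the conjugate parameters even when there is no involution. The dual is called \emph{reduced} if it satisfies the analogue of~\eqref{e:sturm}. Recall also that the Sah--Arnoux--Fathi (SAF) invariant of $T$ is $\sum_a|I_a|\otimes t_a\in\R\otimes_\Q\R$.

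\begin{thma}
A non-degenerate $k$-iet word is substitution invariant if and only if it is substitutive and its dual is reduced.

If $k\leq5$, or if the SAF invariant is non-zero, the word is substitution invariant if and only if it is substitutive and satisfies the Sturm condition.
\end{thma}

In the quadratic case the criterion is purely arithmetic.

\begin{thmb}
Let $u$ be a non-degenerate $k$-iet word whose translations span a $\Q$-vector space of dimension two. Then $u$ is substitution invariant if and only if $K$ is a quadratic field and the Sturm condition holds.
\end{thmb}

The hypothesis on the translations holds whenever the lengths lie in a quadratic field. It also holds for every permutation of genus one, in particular for $k\leq3$. For $k=2$ we recover Yasutomi's theorem. For the permutation (321), the first group of inequalities in~\eqref{e:sturm} is the main theorem of~\cite{ABMP}, and the second gives the conditions of~\cite{BMP} (stated there for two-sided words). Geometrically, \eqref{e:sturm} is a version of the inequalities defining Veech's zippered rectangles~\cite{Vee}, in which neither end of $I$ has to be a singular point.

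It is natural to ask whether the Sturm condition alone characterizes substitution invariance. It does not, for two reasons. In degree four it is not sufficient, even when the language is that of a substitution (Proposition~\ref{p:quartic}). For degenerate words it is not necessary. For three intervals we settle the degenerate case as well. We use the parameters $\eps,l,c$ of~\cite{ABMP} and the two sturmian words $\sigma_{01}(u)$, $\sigma_{10}(u)$ associated there with $u$; they are recalled in Section~\ref{s:deg}.

\begin{thmc}
Let $u$ be an aperiodic degenerate 3iet word.
\begin{enumerate}[\rm(a)]
\item If $u$ is substitution invariant, then $\eps$ is quadratic and $c\in\Q(\eps)$, but $\eps$ need not be a Sturm number.
\item For each quadratic $\eps$ and all but finitely many $l\in\Z+\Z\eps$, the word $u$ is substitution invariant if and only if $0$ is not on the connection of $T$ and at least one of $\sigma_{01}(u)$, $\sigma_{10}(u)$ is substitution invariant.
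\end{enumerate}
\end{thmc}

In the non-degenerate case \emph{both} sturmian words must be invariant~\cite{BMP,AMP}. Theorem C is deduced from Theorem~\ref{t:deg}, a necessary and sufficient condition valid for every $l$, which involves one auxiliary element of $\Z+\Z\eps$. We give no arithmetic test for substitutivity in degree greater than two, and we do not treat degenerate words on four or more letters.

The paper is organized as follows. Section~\ref{s:prel} collects notation and known results. In Section~\ref{s:trans} we show that a substitution fixing $u$ acts affinely on the interval. The dual is constructed in Section~\ref{s:dual}, and the first part of Theorem A is proved in Section~\ref{s:char}. Section~\ref{s:conj} identifies the dual with the conjugate parameters and completes the proofs of Theorems A and B. Section~\ref{s:deg} is devoted to Theorem C.

\section{Preliminaries}\label{s:prel}

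\subsection{Words and substitutions}
A substitution is a non-erasing morphism of $\A^*$. The incidence matrix of a morphism $\varphi$ is given by $(M_\varphi)_{ab}=|\varphi(a)|_b$. For a vector $y\in\R^\A$ and a word $w=w_0\cdots w_{n-1}$, put $y_w=\sum_iy_{w_i}$, so that $(M_\varphi y)_a=y_{\varphi(a)}$. If $\varphi$ is primitive, $\Lambda$ denotes its dominant eigenvalue. Note that a substitution fixing a uniformly recurrent word is primitive as soon as $|\varphi^n(a)|\to\infty$ for every letter $a$.

A \emph{return word} to a factor $w$ of $u$ is a factor running from one occurrence of $w$ up to, but not including, the next. If $u$ is uniformly recurrent and $w$ is a prefix, then $u=\iota(v)$, where the morphism $\iota$ lists the return words to $w$. The word $v$ is the \emph{derived word}. For the empty prefix, $\iota$ is the identity. We say that $u$ is \emph{linearly recurrent} if the return words to any non-empty factor $w$ have length $O(|w|)$. We use the following results.

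\begin{enumerate}[(F1)]
\item A fixed point of a primitive substitution generates a uniquely ergodic subshift, and its letter frequencies form a left eigenvector for $\Lambda$~\cite{Que}. It is linearly recurrent. In an aperiodic linearly recurrent word, the return words to $w$ have length at least a positive constant times $|w|$~\cite{DHS}.
\item A uniformly recurrent word is substitutive if and only if it has finitely many derived words. In that case some derived word is fixed by a primitive substitution~\cite{Dur}.
\end{enumerate}

\subsection{Interval exchanges}
The intervals $I=[c,c+l)\ni0$ and $I_a$ are closed on the left and open on the right, and $Tx=x+t_a$ on $I_a$. Write $\lambda_a=|I_a|$. Then $t=\Omega\lambda$ for an antisymmetric integer matrix $\Omega$ depending only on the permutation. Its rank is $2g$, where $g$ is the \emph{genus}.

A \emph{connection} is a piece of orbit $\{e,Te,\dots,T^me\}$, $m\geq0$, in which $e$ is the only point of $E$ and $T^me$ is the only point of $D$. There are finitely many connections. We call $T$ and $u$ \emph{non-degenerate} if there is none. This is Keane's condition i.d.o.c., and it implies minimality~\cite{Kea}. All exchanges below are minimal.

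The points whose coding begins with a factor $w$ form an interval $I_w$. There are at most $kn$ such intervals with $|w|=n\geq1$, and their lengths tend to $0$. If $u$ is linearly recurrent, then (F1) gives
\begin{equation}\label{e:small}
|I_w|=O(1/|w|),
\end{equation}
since the iterates of $I_w$ are disjoint up to the first return time.

Let $x^+\in\A^\Z$ be the two-sided coding of $x\in I$, and put $x^-=\lim_{y\uparrow x}y^+$ for $c<x\leq c+l$. These sequences form a minimal subshift $(X,S)$. The map $\pi(x^\pm)=x$ is continuous, depends only on the coordinates of index $\geq0$, and satisfies $\pi(S\xi)=\pi(\xi)+t_{\xi_0}$. For an interior point $z$, the sequences $z^\pm$ differ at some index $\geq0$ exactly when $T^jz\in D$ for some $j\geq0$. They differ at some negative index exactly when $T^{-j}z\in E$ for some $j\geq0$.

Suppose now that $T$ is non-degenerate. We call $\{T^{-j}d\}_{j\geq0}$ the \emph{incoming ray} of $d\in D$, and $\{T^je\}_{j\geq0}$ the \emph{outgoing ray} of $e\in E$. These $2k-2$ rays are disjoint and consist of interior points. If $z=T^{-j}d$, then $z^\pm$ agree at all indices $<j$ and differ at index $j$. If $z=T^je$, they agree at all indices $\geq-j$. We need one more known fact.

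\begin{enumerate}[(F3)]
\item If $T$ is non-degenerate and $J=I_w$, the first return map $T_J$ is a non-degenerate exchange of the $k$ intervals $I_{rw}$, where $r$ runs over the return words to $w$~\cite{DP}. These words form a basis of the free group on $\A$~\cite{BDD1,BDD2}, so $M_\iota$ is unimodular.
\end{enumerate}

\section{Translation vectors}\label{s:trans}

A key step in~\cite{ABMP} is that $t$ is an eigenvector of the incidence matrix. It is proved there by a case analysis of the spectrum of a $3\times3$ matrix. We obtain it for all $k$ from a bound on total variation. In this section $T$ is minimal, and may be degenerate unless stated otherwise.

\begin{lem}\label{l:jump}
Let $H\colon I\to\R$ be right-continuous, with left limits on $(c,c+l]$. Assume that $H\circ T-H$ is constant on each $I_a$. Then the jump $H(z)-H(z-)$ is constant along each connection and vanishes at all other interior points.
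\end{lem}

\begin{proof}
If $z$ is an interior point outside $D$, the jumps at $z$ and $Tz$ are equal. Follow the orbit of an interior point forwards until it meets $D$ and backwards until it meets $E$. Either we obtain a connection, or the same jump occurs at infinitely many points. In the latter case it is zero, since a function with one-sided limits has only finitely many jumps exceeding a given size.
\end{proof}

Let $u$ be fixed by a primitive substitution $\varphi$. We extend $\varphi$ to a continuous map of $X$, with $\varphi(\xi_0)$ starting at index $0$. By minimality, every element of $X$ can be written
\begin{equation}\label{e:desub}
S^p\varphi(\xi),\qquad \xi\in X,\quad 0\leq p<|\varphi(\xi_0)|.
\end{equation}
Put $F(x)=\pi(\varphi(x^+))$. Then
\begin{equation}\label{e:F}
F(0)=0,\qquad F(I_w)\subset\overline{I_{\varphi(w)}},\qquad F(Tx)-F(x)=t_{\varphi(a)}\quad(x\in I_a).
\end{equation}

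\begin{prop}\label{p:affine}
There is a real number $\theta$ with $0<|\theta|\leq1/\Lambda$ such that $F(x)-\theta x$ is a step function. Its jumps lie on the connections and are constant along each of them. The number attached to $\varphi^n$ is $\theta^n$.
\end{prop}

\begin{proof}
Lemma~\ref{l:jump} applies to $F$. Hence $F=F_0+H$, where $F_0$ is continuous and $H$ is a step function with jumps as stated. For large $n$, the function $H$ is constant on each $I_w$ with $|w|=n$. By~\eqref{e:F} and~\eqref{e:small}, the oscillation of $F_0$ on such an interval is $O(1/n)$. There are at most $kn$ of these intervals and their lengths tend to $0$. So the continuous function $F_0$ has bounded variation.

On each $I_a$, the function $F_0\circ T-F_0$ is a continuous step function, hence a constant. The non-atomic signed measure $dF_0$ is therefore $T$-invariant, and so are its positive and negative parts. By unique ergodicity, $dF_0=\theta\,dx$. The points $F(T^n0)$, $n\geq0$, are distinct, so $\theta\neq0$.

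The function attached to $\varphi^n$ agrees with the $n$-th iterate of $F$ outside a finite set, so its slope is $\theta^n$. It maps a fixed subinterval of $I_a$, free of connection points, affinely into $\overline{I_{\varphi^n(a)}}$. By~\eqref{e:small}, $|\theta|^n=O(\Lambda^{-n})$.
\end{proof}

\begin{prop}\label{p:homothety}
Let $T$ be non-degenerate. After replacing $\varphi$ by a power, we have $\theta=1/\Lambda$, $M_\varphi t=\theta t$ and
\begin{equation}\label{e:hom}
\varphi(x^\pm)=(\theta x)^\pm ,
\end{equation}
and multiplication by $\theta$ maps every ray into itself.
\end{prop}

\begin{proof}
There is no connection, so $F(x)=\theta x$, and $M_\varphi t=\theta t$ by~\eqref{e:F}. Passing to $\varphi^2$, we may assume $\theta>0$. By~\eqref{e:desub}, $I$ is covered by $|\varphi(a)|$ translates of each $\theta\overline{I_a}$. Hence $|I|\leq\theta\sum_a\lambda_a|\varphi(a)|=\theta\Lambda|I|$, and $\theta=1/\Lambda$. Equation~\eqref{e:hom} is clear when $\theta x$ has a single coding, and follows in general by taking one-sided limits. In particular
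\[
\theta I_a\subset I_{\varphi(a)},\qquad \theta\, Tx=T^{|\varphi(a)|}(\theta x)\quad(x\in I_a).
\]

Let $d\in D$, and write $d^+$ in the form~\eqref{e:desub}. The two codings of $T^{-p}d$ differ at index $p$, so~\eqref{e:hom} gives $\xi=x^+$ with $\theta x=T^{-p}d$. If $x$ were interior to some $I_a$, both codings of $\theta x$ would begin with $\varphi(a)$, which is impossible since $p<|\varphi(a)|$. So $x\in D$, or else $x=c$ and $T^{-1}x\in D$. In both cases there is $\tilde d\in D$ with $\theta\tilde d$ on the ray of $d$. Then $\theta$ maps the whole ray of $\tilde d$ into that of $d$. The rays are disjoint, so $d\mapsto\tilde d$ is a permutation of $D$. The same argument, applied to $T^{-1}$ and to the mirror image of $\varphi$, treats the outgoing rays. A power of $\varphi$ makes both permutations trivial.
\end{proof}

\section{The dual of a substitutive word}\label{s:dual}

Let $u$ be non-degenerate and substitutive. By (F2), there are a prefix $w$ and a primitive substitution $\psi$ fixing the derived word $v$. Put $J=I_w$ and write $u=\iota(v)$. The word $v$ codes the orbit of $0$ under $T_J$, so by (F3) we can apply Proposition~\ref{p:homothety} to it. We replace $\psi$ by a power as in that proposition, and call $(w,\psi)$ a \emph{presentation} of $u$. The numbers $\Lambda$ and $\theta=1/\Lambda$ now refer to $\psi$.

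Both codings of a point $z$ interior to $J$ begin with $w$. So they differ in the future, or in the past, exactly when the codings of $z$ under $T_J$ do. Distinct rays of the same kind lie on distinct orbits. It follows that the rays of $T_J$ are the intersections of the rays of $T$ with the interior of $J$.

Since $M_\iota$ is invertible, there is a vector $h\in\R^\A$, unique up to a positive factor, such that $M_\iota h$ is a positive right eigenvector of $M_\psi$. Thus
\begin{equation}\label{e:h}
h_{\iota\psi(b)}=\Lambda h_{\iota(b)}>0
\end{equation}
for each letter $b$ of $v$. The entries of $h$ need not be positive.

\begin{lem}\label{l:star}
On each ray of $T$ there is a unique real function $z\mapsto z^*$ such that
\begin{enumerate}[\rm(i)]
\item $(Tz)^*=z^*+h_a$ whenever $z\in I_a$ and both $z$ and $Tz$ are on the ray;
\item $(\theta z)^*=\Lambda z^*$ whenever $z$ is on the ray and interior to $J$.
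\end{enumerate}
\end{lem}

\begin{proof}
Condition (i) determines the function up to an additive constant. If the itinerary from $z$ to $T_Jz$ is $\iota(b)$, the itinerary from $\theta z$ to $\theta T_Jz$ is $\iota\psi(b)$. By~\eqref{e:h}, the difference $(\theta z)^*-\Lambda z^*$ is therefore constant along the ray. As $\Lambda\neq1$, exactly one choice of the additive constant makes it vanish.
\end{proof}

\begin{de}
The \emph{dual} of $u$ consists of the vector $h$ and the numbers $z^*$, $z\in D\cup E$. It is \emph{reduced} if
\[
h_a>0\quad(a\in\A),\qquad d^*\leq0\leq e^*\quad(d\in D,\ e\in E).
\]
\end{de}

\begin{lem}\label{l:unique}
Up to a positive factor, the dual does not depend on the presentation.
\end{lem}

\begin{proof}
Let $(w,\psi)$ and $(\tilde w,\tilde\psi)$ be presentations with $|w|\leq|\tilde w|$. The interval $\tilde J=I_{\tilde w}\subset J$ contains $0$, so $\theta\tilde J\subset\tilde J$. Each return word to $\tilde w$ has the form $\iota(y)$. For $x\in I_{\iota(y)\tilde w}$, the word $\iota\psi(y)$ is the itinerary from $\theta x$ to $\theta T_{\tilde J}x$, so it is a concatenation of return words to $\tilde w$. This defines a substitution fixing the derived word of $\tilde w$. By~\eqref{e:h} it is primitive, and it has the same $\theta$, the same $h$ and the same function $*$ as $\psi$. We may thus assume $w=\tilde w$.

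Both $\psi\tilde\psi(b)$ and $\tilde\psi\psi(b)$ are then the $T_J$-itinerary from $\theta\tilde\theta x$ to $\theta\tilde\theta T_Jx$, for $x\in I_{\iota(b)w}$. So the two incidence matrices commute, and they have the same positive eigenvector. Let $*$ be the function attached to $\psi$. On the part of a ray interior to $J$, the function $z\mapsto(\tilde\theta z)^*/\tilde\Lambda$ has the same increments as $*$ and satisfies (ii). It therefore equals $*$, which means that $*$ is also the function attached to $\tilde\psi$.
\end{proof}

\section{Characterization of substitution invariant words}\label{s:char}

We can now prove the first part of Theorem A.

\begin{thm}\label{t:main}
A non-degenerate $k$-iet word is substitution invariant if and only if it is substitutive and its dual is reduced.
\end{thm}

\begin{proof}
Let $u$ be fixed by a primitive substitution. By Lemma~\ref{l:unique}, we may compute the dual with the empty prefix. Then $h>0$ by the Perron--Frobenius theorem, and $*$ increases along each ray in the direction of $T$. For $d\in D$, the point $\theta d$ is on the ray ending at $d$. Hence $\Lambda d^*=(\theta d)^*\leq d^*$, that is, $d^*\leq0$. Similarly $\Lambda e^*\geq e^*$ for $e\in E$, so $e^*\geq0$.

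Conversely, let $(w,\psi)$ be a presentation whose dual is reduced. We transport $\psi$ to an inflation of tilings, and show that the inflation of a tile depends only on its label.

\subsubsection*{The inflation}
Let $X_J$ be the set of sequences in $X$ that begin with $w$ at index $0$. Define $\Phi\colon X_J\to X_J$ by $\Phi(\iota(\eta))=\iota\psi(\eta)$. By~\eqref{e:hom}, $\Phi(x^\pm)=(\theta x)^\pm$.

For $\xi\in X$, let $\T(\xi)$ be the tiling of $\R$ by consecutive intervals $[y_j,y_{j+1}]$ with label $\xi_j$ and length $h_{\xi_j}$, where $y_0=0$. Choose any $j\in\Z$ with $S^j\xi\in X_J$, and put
\[
\widehat\T(\xi)=\T(\Phi S^j\xi)+\Lambda y_j .
\]
By~\eqref{e:h}, this tiling does not depend on $j$, and
\begin{equation}\label{e:shift}
\widehat\T(S\xi)=\widehat\T(\xi)-\Lambda h_{\xi_0}.
\end{equation}
Let $P(\xi)$ be the set of labelled tiles of $\widehat\T(\xi)$ that meet the open interval $(0,\Lambda h_{\xi_0})$. It is determined by the return word covering index $0$ and by the position of that word. So $P$ is locally constant on $X$.

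\subsubsection*{The patch $P(\xi)$ depends only on $\xi_0$}
It is enough to show that $P(z^-)=P(z^+)$ for every $z$ interior to some $I_a$. If $z$ is on no ray, then $z^-=z^+$.

Suppose that $z$ is on the incoming ray of $d$. Choose $j\leq0$ such that $x=T^jz$ is interior to $J$. In both tilings $\T(z^\pm)$ we have $y_j=x^*-z^*$, so
\begin{equation}\label{e:hat}
\widehat\T(z^\pm)=\T\bigl((\theta x)^\pm\bigr)+\Lambda(x^*-z^*).
\end{equation}
The point $\theta x$ is on the ray of $d$. Hence the tilings $\T((\theta x)^\pm)$ have the same tiles to the left of their common vertex $d^*-(\theta x)^*=d^*-\Lambda x^*$. By~\eqref{e:hat}, the tilings $\widehat\T(z^\pm)$ have the same tiles to the left of $d^*-\Lambda z^*$. Since $z\neq d$, we have $z^*+h_a\leq d^*$, and therefore
\[
d^*-\Lambda z^*\geq(1-\Lambda)d^*+\Lambda h_a\geq\Lambda h_a .
\]
Thus $P(z^-)=P(z^+)$.

If $z$ is on the outgoing ray of $e$, choose $j\geq0$ instead. Then~\eqref{e:hat} shows that the tilings $\widehat\T(z^\pm)$ have the same tiles to the right of
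\[
e^*-\Lambda z^*\leq(1-\Lambda)e^*\leq0,
\]
and again $P(z^-)=P(z^+)$. We write $P_a$ for the value of $P(\xi)$ when $\xi_0=a$.

\subsubsection*{The substitution}
Call $x\in I$ \emph{good} if $0$ is a vertex of $\widehat\T(x^+)$. This can be read from the left end of $P(x^+)$, and by~\eqref{e:shift} also from the right end of $P((T^{-1}x)^+)$. So the indicator function of the good points is constant on each $I_a$ and on each $T(I_a)$. As $D\cap E=\emptyset$, it is constant on $I$. The point $0$ is good, because $\widehat\T(0^+)=\T(0^+)$. Hence all points are good, and $P_a$ tiles exactly $[0,\Lambda h_a]$.

Let $\varphi(a)$ be the word spelled by $P_a$. Reading the equality $\widehat\T(0^+)=\T(0^+)$ to the right of the origin gives $\varphi(u)=u$. Finally $h_{\varphi^n(a)}=\Lambda^nh_a\to\infty$, so $\varphi$ is primitive.
\end{proof}

\section{Algebraic conjugates and the Sturm condition}\label{s:conj}

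In this section $T$ is non-degenerate and $|I|=1$. For self-induced exchanges, the equality $K=\Q(\Lambda)$ and the link between the SAF invariant and the conjugacy of $\Lambda$ with $1/\Lambda$ are found in~\cite{PLV}; see~\cite{DS} for pseudo-Anosov maps. We include the arguments, since we must also follow the initial point.

\begin{prop}\label{p:galois}
Let $u$ be substitutive, with a presentation $(w,\psi)$.
\begin{enumerate}[\rm(a)]
\item We have $K=\Q(\Lambda)\neq\Q$, and the translations span $K$ over $\Q$.
\item The SAF invariant is non-zero if and only if $\lambda\cdot\tau(t)\neq0$ for some embedding $\tau\colon K\to\mathbb C$. Such an embedding is the involution of $K$ exchanging $\Lambda$ and $1/\Lambda$. For a real $\mu\neq0$, the dual is then given by $h=\mu\,\tau(t)$ and $z^*=\mu\,\tau(z)$.
\item The SAF invariant is non-zero if $K$ is quadratic or if $g\leq2$.
\end{enumerate}
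\end{prop}

\begin{proof}
(a) The length and translation vectors of $T_J$ are $\lambda^J=\lambda M_\iota^{-1}$ and $t^J=M_\iota t$. They satisfy
\begin{equation}\label{e:eigen}
\lambda^JM_\psi=\Lambda\lambda^J,\qquad M_\psi t^J=\theta t^J .
\end{equation}
Since $\Lambda$ is a simple eigenvalue and $\sum_a\lambda_a=1$, the lengths generate the field $\Q(\Lambda)$. If $z$ is on a ray and interior to $J$, then $\theta z-z$ is an integer combination of translations, so $z\in\Q(\Lambda)$. Hence all the endpoints lie in $\Q(\Lambda)$, and $K=\Q(\Lambda)$. The number $\theta$ is an algebraic integer in $(0,1)$, so $K\neq\Q$. By~\eqref{e:eigen}, the $\Q$-span of the translations is a non-zero subspace of $K=\Q(\theta)$ stable under $\theta$. It therefore equals $K$.

(b) The map $x\otimes y\mapsto(x\,\tau(y))_\tau$ is injective on $K\otimes_\Q K$, which gives the first assertion. Suppose that $\lambda^J\cdot\tau(t^J)=\lambda\cdot\tau(t)$ is non-zero. Computing $\lambda^JM_\psi\tau(t^J)$ in two ways gives $\tau(\theta)=\Lambda$. So $\tau$ is the stated involution, and $\tau(t^J)$ is a right eigenvector for $\Lambda$. Thus $h=\mu\,\tau(t)$ for some $\mu$. The function $z\mapsto\mu\,\tau(z)$ has both properties of Lemma~\ref{l:star}, so it equals $*$.

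(c) Let $K$ be quadratic. Both $\theta$ and $\Lambda=1/\theta$ are algebraic integers, so after squaring $\psi$ we have $\theta'=\Lambda$. Then $(t^J)'$ is a right eigenvector for $\Lambda$, and $\lambda\cdot t'\neq0$.

Now suppose that the SAF invariant vanishes. Then $\tau_1(\lambda)\cdot\Omega\,\tau_2(\lambda)=0$ for all embeddings $\tau_1,\tau_2$. By (a), the vectors $\Omega\,\tau(\lambda)=\tau(t)$ are linearly independent. So the vectors $\tau(\lambda)$ span an isotropic subspace of dimension $[K:\Q]$ in the symplectic space $\mathbb C^k/\ker\Omega$. Hence $g\geq[K:\Q]\geq3$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $u$ be substitutive. If $k\leq5$, then $g\leq2$, so the SAF invariant is non-zero. By Proposition~\ref{p:galois}(b), a reduced dual then gives~\eqref{e:sturm}, with $\delta$ the sign of $\mu$.

Conversely, assume~\eqref{e:sturm}. Then $\lambda\cdot t'\neq0$, so Proposition~\ref{p:galois}(b) applies to the given involution. The sign of $\mu$ is $\delta$, because $M_\iota h>0$. So the dual is reduced. Theorem~\ref{t:main} concludes the proof.
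\end{proof}

For Theorem B we need the theorem of Boshernitzan and Carroll~\cite{BC} in a form that keeps track of the initial point (compare~\cite{DP}). The deduction of linear recurrence from a lower bound on $|I_w|$ is an idea of Boshernitzan.

\begin{lem}\label{l:lagrange}
If $K$ is a quadratic field, then $u$ is substitutive.
\end{lem}

\begin{proof}
Let $L\subset K$ be a lattice containing the translations and the endpoints of the $I_a$. The numbers $|\gamma\gamma'|$, $\gamma\in L\setminus\{0\}$, are bounded away from $0$. If $|w|=n$, the endpoints of $I_w$ lie in $L$ and have conjugates $O(n)$. So $|I_w|\geq c_0/n$ for a constant $c_0>0$.

Let $N$ be the largest return time to $I_w$. For $0\leq j<N$, the points that first visit $I_w$ at time $j$ form a non-empty union of intervals $I_y$ with $|y|=n+j$. These $N$ sets are disjoint, so $\sum_{j<N}c_0/(n+j)\leq1$. Hence $N=O(n)$, the word $u$ is linearly recurrent, and~\eqref{e:small} holds.

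Now let $w$ be a prefix, so that $0\in I_w$. The endpoints and translations of the exchange induced on $I_w$ are elements $\gamma\in L$ with $\gamma=O(1/n)$ and $\gamma'=O(n)$. Fix a unit $\eta>1$ with $\eta L=L$, and multiply them by a power of $\eta$ comparable to $n$. They then lie in a finite subset of $L$ that does not depend on $n$. So there are finitely many induced exchanges up to a homothety centred at $0$. Hence there are finitely many derived words, and (F2) applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $u$ is substitution invariant, then $K$ is quadratic by Proposition~\ref{p:galois}(a). The SAF invariant is then non-zero by part (c), and Theorem A gives the Sturm condition.

Conversely, if $K$ is quadratic, then $u$ is substitutive by Lemma~\ref{l:lagrange}. The Sturm condition forces a non-zero SAF invariant, and Theorem A shows that $u$ is substitution invariant.
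\end{proof}

Note that rescaling by a positive element of $K$ affects only the sign $\delta$ in~\eqref{e:sturm}. So the normalization $|I|=1$ is not essential.

\begin{coro}
For every irreducible permutation and every real quadratic field $K$, the parameters $(c,\lambda)\in K^{k+1}$ that give a non-degenerate substitution invariant word are dense in the space of all parameters.
\end{coro}

\begin{proof}
Consider~\eqref{e:sturm} with $\delta=1$ and strict inequalities, as a system in real unknowns $(c',\lambda')$. It has a solution, as in~\cite{Vee}: take $c'=0$, and let $\lambda_a'$ be the position of $I_a$ in the domain minus the position of $T(I_a)$ in the image. The solutions form an open set, and $\{(x,x')\mid x\in K\}$ is dense in $\R^2$. So the parameters in $K^{k+1}$ satisfying the strict inequalities are dense. They give non-degenerate exchanges, because $T^me=d$ would imply $d'\geq e'$. Theorem B applies to them.
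\end{proof}

We now show that substitutivity cannot be omitted from Theorem A.

\begin{prop}\label{p:quartic}
There is a non-degenerate 4-iet word that satisfies the Sturm condition and has the language of a primitive substitution, but is not substitution invariant.
\end{prop}

\begin{proof}
Start from the permutation (4321), and perform Rauzy induction~\cite{Rau} with successive types top, top, bottom, top, bottom, bottom, top, bottom. This is a closed path, and its substitution
\[
\varphi\colon\ 1\mapsto1424,\quad 2\mapsto142424,\quad 3\mapsto14334,\quad 4\mapsto1434
\]
is primitive. It therefore fixes the coding of $0$ under a non-degenerate exchange of $[0,1)$. The characteristic polynomial $x^4-7x^3+13x^2-7x+1$ is irreducible, with roots close to $4.39$, $1.84$, $0.54$ and $0.23$. Let $\tau$ be the real embedding of $K$ with $\tau(\theta)\approx0.54$. Every prefix of the fixed point has the form $\varphi^n(p_n)\cdots\varphi(p_1)p_0$ with the $p_i$ of bounded length. Since $M_\varphi\tau(t)=\tau(\theta)\tau(t)$, there is a constant $C_0$ with $|\tau(t_y)|\leq C_0$ for all factors $y$.

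Consider the coding of a point $x_0\in K\cap[0,1)$. It satisfies the Sturm condition if
\[
\max_{d\in D}\delta d'\leq\delta x_0'\leq\min_{e\in E}\delta e' .
\]
This holds for $x_0=0$ by Theorem A, and the two bounds are distinct since $D\cap E=\emptyset$.

Suppose that the coding of $x_0$ is substitution invariant. Move the origin to $x_0$, and let $\tilde\theta\in K$ be given by Proposition~\ref{p:homothety}. Fix $d\in D$ and put $z=d-x_0$. The points $\tilde\theta^nz$ lie on the ray of $z$, so
\[
|\tau(\tilde\theta)^n-1|\,|\tau(z)|\leq C_0\qquad\text{for all }n.
\]
As $\tau(\tilde\theta)\neq\pm1$, this gives $|\tau(d-x_0)|\leq C_0$. But the image of $K$ under its four real embeddings is dense in $\R^4$. We can thus choose $x_0$ satisfying the Sturm condition and violating this bound.
\end{proof}

\section{Degenerate 3iet words}\label{s:deg}

\subsection{The connection}
We use the normalization $\lambda_A+2\lambda_B+\lambda_C=1$ of~\cite{ABMP}. The slope $\eps=\lambda_A+\lambda_B$ is irrational, $I=[c,c+l)$, and $t=(1-\eps,1-2\eps,-\eps)$. The points of $D$ and $E$ are
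\[
d_1=c+l-1+\eps,\quad d_2=c+\eps,\qquad e_1=c+l-\eps,\quad e_2=c+1-\eps .
\]
The map $T$ is induced on $I$ by the rotation $R\colon x\mapsto x-\eps \bmod 1$ of $[c,c+1)$. Its orbits are the sets $(x+\Gamma)\cap I$, where $\Gamma=\Z+\Z\eps$.

The morphisms $\sigma_{01}$ and $\sigma_{10}$ send $A$ to $0$ and $C$ to $1$, and they send $B$ to $01$ and $10$ respectively. By~\cite{ABMP}, the words $\sigma_{01}(u)$ and $\sigma_{10}(u)$ code $0$ under exchanges of two intervals with translations $1-\eps$ and $-\eps$. For the first, $D=\{d_2\}$ and $E=\{e_2\}$. For the second, $D=\{d_1\}$ and $E=\{e_1\}$.

The word $u$ is degenerate exactly when $l\in\Gamma$, and we assume this from now on. The orbit $(c+\Gamma)\cap I$ then reads
\begin{equation}\label{e:orbit}
\dots,d_2,c,e_2,\dots,d_1,e_1,\dots\qquad\text{or}\qquad\dots,d_1,e_1,\dots,d_2,c,e_2,\dots
\end{equation}
So there is exactly one connection $\C$. It runs from $e_2$ to $d_1$, or from $e_1$ to $d_2$, and may be a single point. Put
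\[
G(x)=\#\{z\in\C\mid z\leq x\}-\#\{z\in\C\mid z\leq0\}.
\]
The function $G\circ T-G$ has no jump inside $I_a$, so it equals an integer $\kappa_a$ there. We also regard $G$ as a locally constant function on $X$, with $G(x^-)=G(x-)$. It depends only on the coordinates of index $\geq0$.

Let $n$ be the $\Q$-linear form on $\Q+\Q\eps$ with $n(p-q\eps)=q$. For $\gamma\in\Gamma$ we have $R^{n(\gamma)}x\equiv x+\gamma \bmod 1$. When $\eps$ is quadratic, we put $\gamma^*=\gamma'/(\eps-\eps')$, so that
\begin{equation}\label{e:n}
n(\gamma)=\gamma^*-\frac{\gamma}{\eps-\eps'}.
\end{equation}

\subsection{Characterization theorem}
For $\rho\in\Gamma$, put
\[
f(x)=x+\rho G(x),\qquad s_a=t_a+\rho\kappa_a ,
\]
so that $f(Tx)=f(x)+s_a$ on $I_a$. Let $Z_a$ be the open interval $(\inf f(I_a),\sup f(I_a))$. Let $H_a$ be the open interval $(0,s_a^*)$, with the endpoint $0$ added if $\max_in(d_i)\geq0$, and the endpoint $s_a^*$ added if $\min_in(d_i)<0$. These endpoints will matter only when $c\in\Gamma$.

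\begin{thm}\label{t:deg}
An aperiodic degenerate 3iet word is substitution invariant if and only if $\eps$ is quadratic, $c\in\Q(\eps)$, and there is $\rho\in\Gamma$ such that
\begin{enumerate}[\rm(i)]
\item $s_a^*>0$ for $a=A,B,C$;
\item for each $a$, no $\gamma\in(c+\Gamma)\cap Z_a$ satisfies $-\gamma^*\in H_a$;
\item if $c=0$, then $f\geq0$ on $I$.
\end{enumerate}
\end{thm}

\begin{proof}
In the first two steps we assume that $u$ is fixed by a primitive substitution $\varphi$. By Proposition~\ref{p:affine}, the function attached to $\varphi^m$ is $F_m(x)=\theta^mx+\nu_mG(x)$ for some real $\nu_m$.

\subsubsection*{We may assume that $G\circ\varphi=0$ on $X$}
Suppose first that $\C$ has at least two points. Its first point is interior to some $I_a$, so $|\nu_m|\leq|I_{\varphi^m(a)}|\to0$. Hence $F_m\to0$ uniformly. For large $m$, the step function $x\mapsto G(\varphi^m(x^+))$ thus takes at most two values. It vanishes at $0$, so by Lemma~\ref{l:jump} it is a multiple of $G$. Since $G$ takes at least three values, this multiple is zero. We replace $\varphi$ by $\varphi^m$.

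Suppose now that $\C$ is a single point. Then one letter $Y\in\{A,C\}$ occupies exactly every second position of $u$, and $G$ is constant on $I_Y$ and on its complement. For $a\neq Y$, the length $|\varphi(Ya)|$ is even once $\varphi(Y)$ contains $Y$, because $YaY$ is a factor. After passing to a power, write $\varphi(Y)=pq$, where both $p$ and $q$ contain all the letters.
\begin{itemize}
\item If $u_0=Y$, choose $|p|$ even, and use $Y\mapsto p$ and $a\mapsto q\varphi(a)$ for $a\neq Y$.
\item If $u_0\neq Y$, choose $|q|$ even, and use $Y\mapsto q$ and $a\mapsto\varphi(a)p$ for $a\neq Y$.
\end{itemize}
The new substitution is primitive and fixes $u$. All its images have even length, so it has the required property.

\subsubsection*{The parameters are quadratic}
Put $\rho=\nu_1/\theta$. From $G\circ\varphi=0$ we get $F_m=\theta^mf$ and $M_\varphi\kappa=0$. After squaring $\varphi$ we have $\theta>0$. Taking limits from the right gives $\varphi^m(x^+)=(\theta^mf(x))^+$. Hence
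\begin{equation}\label{e:adm}
\theta f(I_a)\subset I_{\varphi(a)},\qquad t_{\varphi(a)}=\theta s_a\qquad(a=A,B,C),
\end{equation}
and the same holds for $\varphi^m$ and $\theta^m$.

The set $\Gamma\cap I$ is the orbit of $0$, so~\eqref{e:F} gives $F_1(\Gamma\cap I)\subset\Gamma$. On a right neighbourhood of $0$ we have $F_1(x)=\theta x$, and the elements of $\Gamma$ in this neighbourhood generate $\Gamma$. So $\theta\Gamma\subset\Gamma$, and then $\nu_1\in\Gamma$. It follows that $\theta\in(0,1)$ is a quadratic integer and that $\Q(\eps)=\Q(\theta)$.

We have $M_\varphi s=M_\varphi t=\theta s$ with $s\neq0$, so $\theta'$ is an eigenvalue of $M_\varphi$. Hence
\[
1\leq|\theta\theta'|\leq\theta\Lambda\leq1 .
\]
So $\theta$ is a unit and $\theta'=\Lambda=1/\theta$. Consequently $\theta\Gamma=\Gamma$ and $\rho\in\Gamma$.

Write $d_2^+$ in the form~\eqref{e:desub}, and put $x=\pi(\xi)$. If $x\notin c+\Gamma$, then $x$ is interior to some $I_a$ and is not a jump of $f$. Then $\theta f(x)$ is interior to $I_{\varphi(a)}$, and its $p$-th iterate cannot be $d_2$. So $x\in c+\Gamma$. Since $d_2\in\theta x+\Gamma$, we obtain $\theta c\in c+\Gamma$. In particular $c\in\Q(\eps)$.

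\subsubsection*{Reduction to {\rm(i)--(iii)}}
Now let $\eps$ be quadratic, $c\in\Q(\eps)$ and $\rho\in\Gamma$. Consider the units $\theta\in(0,1)$ with
\[
\theta'=1/\theta,\qquad\theta\Gamma=\Gamma,\qquad\theta c\in c+\Gamma .
\]
There are arbitrarily small ones, since a unit preserving $\Gamma$ permutes each finite group $\frac1q\Gamma/\Gamma$. Call $\theta$ \emph{admissible} if~\eqref{e:adm} holds for some substitution $\varphi$.

We have just shown that substitution invariance gives, for some $\rho$, arbitrarily small admissible units. Conversely, \eqref{e:adm} implies $T^{|\varphi(a)|}(\theta f(x))=\theta f(Tx)$ on $I_a$. As $f(0)=0$, this gives $\varphi(u)=u$. If $\theta$ is small, the words $\varphi(a)$ are long, because $t_{\varphi(a)}$ is small and non-zero; so $\varphi$ is primitive. It remains to prove that a sufficiently small $\theta$ is admissible if and only if (i)--(iii) hold.

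For small $\theta$, the inclusion $\theta f(I)\subset I$ is equivalent to (iii). The point $\theta f(Tx)$ is obtained from $\theta f(x)$ by $N_a=n(\theta s_a)$ steps of $R$. By~\eqref{e:n}, for small $\theta$ we have $N_a>0$ exactly when $s_a^*>0$, and then $N_a\to\infty$ as $\theta\to0$. So (i) and (iii) are necessary, and we assume them.

Then $\theta$ is admissible exactly when, for each $a$, all points of $\theta f(I_a)$ have the same $T$-itinerary during $N_a$ steps of $R$. We claim that this holds if and only if
\begin{equation}\label{e:avoid}
R^jz\notin\{d_1,d_2\}\qquad\text{for all }z\in\theta Z_a\text{ and }0\leq j<N_a .
\end{equation}
The condition is necessary because $I_{\varphi(a)}$ is an interval containing $\theta Z_a$. For sufficiency, note that the only other points at which the itinerary can change are $c+l=Rd_1$ and $c=Rd_2$, and that these do not lie in $\theta Z_a$.

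A point violating~\eqref{e:avoid} has the form $z=\theta\gamma$, with $\gamma\in(c+\Gamma)\cap Z_a$ and
\begin{equation}\label{e:bad}
0\leq n(d_i)-n(\theta\gamma)<N_a\qquad\text{for some }i\in\{1,2\}.
\end{equation}
By~\eqref{e:n}, the middle term equals $-\gamma^*/\theta+O(1)$ uniformly in $\gamma\in Z_a$, and $N_a=s_a^*/\theta+O(1)$. Only finitely many $\gamma\in(c+\Gamma)\cap Z_a$ have $\gamma^*$ in a given bounded set. So, for small $\theta$, condition~\eqref{e:bad} holds when $0<-\gamma^*<s_a^*$ and fails when $-\gamma^*\notin[0,s_a^*]$. For $\gamma=0$ it reduces to $n(d_i)\geq0$, and for $\gamma=-s_a$ it reduces to $n(d_i)<0$. Thus~\eqref{e:avoid} is equivalent to (ii).
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) The first assertion is contained in Theorem~\ref{t:deg}. For the second, let $u$ be the fixed point of the primitive substitution
\[
A\mapsto AC,\qquad B\mapsto AB,\qquad C\mapsto ABAC .
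\]
Then $u=Av_0Av_1\cdots$, where $v$ is the Fibonacci word fixed by $C\mapsto CBC$, $B\mapsto CB$. Take lengths proportional to $(1,\omega,1-\omega)$, with $\omega=(3-\sqrt5)/2$. The map $T$ interchanges $I_A$ and $I_B\cup I_C$. On $I_B\cup I_C$, the map $T^2$ is an exchange of two intervals, and $v$ codes one of its orbits. So $u$ is a degenerate 3iet word, with
\[
\eps=\frac{1+\omega}{2+\omega}=\frac{15-\sqrt5}{22},\qquad\eps'=\frac{15+\sqrt5}{22}\in(0,1).
\]

(b) Fix a quadratic $\eps$. We first show that (i) and (ii) force $\rho=0$ for all but finitely many $l$. Otherwise there is a sequence of triples $(l,c,\rho)$ satisfying (i) and (ii), with $\rho\neq0$ and $q=|n(l)|\to\infty$.

The connection is the part lying in $I$ of an $R$-orbit segment of length $q+O(1)$. By uniform distribution, a subinterval of $I$ of length $r$ contains $(r+o(1))q$ points of $\C$. So $\kappa_A\sim(1-\eps)q$ and $\kappa_C\sim-\eps q$. The inequalities $s_A^*>0$ and $s_C^*>0$ then give $\rho^*=O(1/q)$. Since $|\rho\rho^*|$ is bounded away from $0$, we have $|\rho|\to\infty$.

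We have $\lambda_A+\lambda_B=\eps$, $\lambda_B+\lambda_C=1-\eps$ and $\lambda_A-\lambda_C=2\eps-1\neq0$. Along a subsequence, two of the three lengths are therefore bounded away from $0$. For these two letters, $I_a$ contains points of $\C$ in its interior, so $|Z_a|\to\infty$. The lattice $\{(\gamma,\gamma^*)\mid\gamma\in\Gamma\}$ is invariant under a hyperbolic diagonal matrix. Hence each of its translates meets every axis-parallel rectangle of sufficiently large area. By (ii), $s_a^*\to0$ for these two letters.

The codings $d_1^-$ and $d_1^+$ begin with $AC$ and $B$, and continue with $e_1^-$ and $e_1^+$ respectively. Comparing the jumps of $G$ at $d_1$ and $e_1$ gives $|\kappa_A+\kappa_C-\kappa_B|\leq1$. Hence $|s_A^*+s_C^*-s_B^*|\leq|\rho^*|\to0$, and all three numbers $s_a^*$ tend to $0$. On the other hand, $\lambda\cdot\kappa=\lambda\cdot t=0$, since $T$ preserves Lebesgue measure. So~\eqref{e:n} gives
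\[
\sum_a\lambda_as_a^*=\sum_a\lambda_an(t_a)=\lambda_A+2\lambda_B+\lambda_C=1,
\]
a contradiction.

We discard these finitely many values of $l$, together with the finitely many for which $\C$ is a single point. It remains to interpret Theorem~\ref{t:deg} with $\rho=0$. Condition (iii) then holds trivially, and (i) says that $\eps$ is a Sturm number. By Theorem B with $k=2$, both sides of the equivalence in (b) require $\eps$ to be a Sturm number and $c\in\Q(\eps)$, so we assume this. By the same theorem, at least one of $\sigma_{01}(u)$, $\sigma_{10}(u)$ is substitution invariant if and only if
\begin{equation}\label{e:one}
d_1^*\leq0\leq e_1^*\qquad\text{or}\qquad d_2^*\leq0\leq e_2^* .
\end{equation}
Along the orbit~\eqref{e:orbit}, $\gamma^*$ increases by $t_a^*>0$ at each step from $I_a$. So exactly one point $\gamma_0$ of this orbit satisfies $\gamma_0^*\leq0<(T\gamma_0)^*$.

Suppose that $c\notin\Gamma$. Then $0\notin\C$, and (ii) says that $\gamma_0$ is not interior to any $I_a$. This means $\gamma_0\in\{d_1,d_2,c\}$, which is~\eqref{e:one}.

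Suppose that $c\in\Gamma$. Then $\gamma_0=0$, and~\eqref{e:one} means $0\in D\cup E\cup\{c\}$. Condition (ii) concerns only $\gamma=0$ and $\gamma=T^{-1}0$. It requires both of the following:
\begin{itemize}
\item $0\in D\cup\{c\}$, or $0$ comes strictly after both $d_1$ and $d_2$ in~\eqref{e:orbit};
\item $0\in E\cup\{c\}$, or $0$ comes no later than either of $d_1$ and $d_2$.
\end{itemize}
Since $\C$ has at least two points, \eqref{e:orbit} shows that this happens exactly when $0\in(D\cup E\cup\{c\})\setminus\C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} C.~Allauzen, \emph{Une caract\'erisation simple des nombres de Sturm}, J. Th\'eor. Nombres Bordeaux 10 (1998), 237--241.

\bibitem{AMP} P.~Ambro\v z, Z.~Mas\'akov\'a, E.~Pelantov\'a, \emph{Morphisms fixing words associated with exchange of three intervals}, RAIRO Theor. Inform. Appl. 44 (2010); arXiv:0811.2147.

\bibitem{ABMP} P.~Arnoux, V.~Berth\'e, Z.~Mas\'akov\'a, E.~Pelantov\'a, \emph{Sturm numbers and substitution invariance of 3iet words}, Integers 8 (2008), A14.

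\bibitem{BMP} P.~Bal\'a\v zi, Z.~Mas\'akov\'a, E.~Pelantov\'a, \emph{Characterization of substitution invariant words coding exchange of three intervals}, Integers 8 (2008), A20.

\bibitem{BDD1} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. 176 (2015), 521--550.

\bibitem{BDD2} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone, \emph{Bifix codes and interval exchanges}, J. Pure Appl. Algebra 219 (2015), 2781--2798.

\bibitem{BC} M.~Boshernitzan, C.~R.~Carroll, \emph{An extension of Lagrange's theorem to interval exchange transformations over quadratic fields}, J. Anal. Math. 72 (1997), 21--44.

\bibitem{CMPS} D.~Crisp, W.~Moran, A.~Pollington, P.~Shiue, \emph{Substitution invariant cutting sequences}, J. Th\'eor. Nombres Bordeaux 5 (1993), 123--137.

\bibitem{DS} H.~T.~Do, T.~A.~Schmidt, \emph{New infinite families of pseudo-Anosov maps with vanishing Sah--Arnoux--Fathi invariant}, J. Mod. Dyn. 10 (2016); arXiv:1603.01665.

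\bibitem{DP} F.~Dolce, D.~Perrin, \emph{Interval exchanges, admissibility and branching Rauzy induction}, RAIRO Theor. Inform. Appl. 51 (2017); arXiv:1305.0120.

\bibitem{Dur} F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{DHS} F.~Durand, B.~Host, C.~Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

\bibitem{Jul} Y.~Jullian, \emph{An algorithm to identify automorphisms which arise from self-induced interval exchange transformations}, arXiv:1107.2430.

\bibitem{Kea} M.~Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem{PLV} G.~Poggiaspalla, J.~H.~Lowenstein, F.~Vivaldi, \emph{Geometric representation of interval exchange maps over algebraic number fields}, Nonlinearity 21 (2008); arXiv:0705.1073.

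\bibitem{Que} M.~Queff\'elec, \emph{Substitution Dynamical Systems -- Spectral Analysis}, Lecture Notes in Math. 1294, Springer, 1987.

\bibitem{Rau} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. 34 (1979), 315--328.

\bibitem{Vee} W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem{Yas} S.-I.~Yasutomi, \emph{On Sturmian sequences which are invariant under some substitutions}, in: Number Theory and its Applications (Kyoto, 1997), Kluwer, 1999, 347--373.

\end{thebibliography}
\end{document}
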